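\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Sums of $k$-th powers in arithmetic progression]{On the sum of $k$-th powers in arithmetic progression for $k$ divisible by four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$ divisible by $4$ we show that $(x-y)^k+x^k+(x+y)^k=z^n$ has only finitely many solutions with $\gcd(x,y)=1$ and variable $n>1$, provided that $z$ avoids an explicit finite set of primes. The proviso is unnecessary for infinitely many $k$, including $8$, $16$ and $28$. The proof uses Frey curves over totally real fields and computes no newforms.
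\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{eq:basic}
(x-y)^k+x^k+(x+y)^k=z^n,\qquad \gcd(x,y)=1,\quad n>1,
\end{equation}
where $k$ is fixed and the integers $x,y,z,n$ are unknown. We write $f(x,y)$ for its left-hand side.

For $y=1$ the equation was solved by Zhang \cite{Zhang} when $k=2,3,4$, and by Bennett, Patel and Siksek \cite{BPS} when $k=5,6$. For any fixed $y\neq0$ the theorem of Schinzel and Tijdeman \cite{ST} bounds $n$ when $|z|>1$. For fixed $n\ge3$ and $k\ge 4$ there are finitely many solutions by Darmon and Granville \cite{DG}.

Much less is known when $y$ and $n$ both vary; see the survey \cite{Survey}. Van Langen \cite{vL} proved that there are no solutions for $k=4$. Bennett and Koutsianas \cite{BK} solved the case $k=5$, and Villagra Torcomian \cite{VT} treated longer sums of fifth powers. The work on fifth powers relies on the factor $x$ of $f$, whereas $f$ is irreducible for even $k$. For irreducible forms, Bennett and Dahmen \cite{BD} bounded the exponent in large classes of degree $3$, $4$, $6$ and $12$. We know of no bound in the literature for $n$ in \eqref{eq:basic} for any even $k>4$.

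We extend van Langen's theorem, in the form of a finiteness statement, to the multiples of $4$, and we allow a coefficient on the right-hand side. Call a prime $q$ \emph{exceptional} if $f(1,Y)$ has a root in $\Z_q$ that becomes a multiple root modulo $q$. There are finitely many such primes. Each of them divides $k$ or satisfies a congruence of Wieferich type (Lemma~\ref{lem:exceptional}).

\begin{theorem}\label{thm:main}
Let $k$ be a positive multiple of $4$. Let $S$ be a finite set of primes which are either all $\equiv1\pmod 3$ or all $\equiv\pm1\pmod5$. Then the equation
\begin{equation}\label{eq:main}
(x-y)^k+x^k+(x+y)^k=Cz^n,\qquad \gcd(x,y)=1,\quad n>1,
\end{equation}
has only finitely many integer solutions $(x,y,z,C,n)$ in which $C$ is a product of powers of primes in $S$ and every exceptional prime dividing $z$ lies in $S$.
\end{theorem}

In particular, in all but finitely many solutions of \eqref{eq:basic}, the integer $z$ is divisible by an exceptional prime $\equiv2\pmod3$ and by an exceptional prime $\equiv\pm2\pmod5$. For infinitely many $k$ we can show that there are no primes of the first kind.

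\begin{corollary}\label{cor:main}
Let $k=8$, or $k=16$, or $k=3^{2j+1}+1$ with $j\ge0$. Then equation~\eqref{eq:basic} has only finitely many solutions $(x,y,z,n)$. The same holds for equation~\eqref{eq:main} with any fixed $C\ge1$ whose prime factors are all $\equiv1\pmod3$.
\end{corollary}

One expects finiteness for every even $k\ge4$ with no condition on $z$, and we do not prove this. We cannot remove the exceptional primes in general, and we do not treat $k\equiv2\pmod4$. Our results are also ineffective, so for $k=4$ and $C=1$ they say less than \cite{vL}.

The two Frey curves of \cite{vL}, which were suggested by Dahmen, can be formed from any two quadratic factors of $f$. We use all of these curves at once, in the spirit of the multi-Frey method \cite{BMS}. They are defined over totally real fields, so the results collected by Freitas and Siksek \cite{FS} attach Hilbert newforms to them. The eigenvalues of each newform modulo $4$ determine two quadratic characters. The main new step, Proposition~\ref{prop:glue}, shows that all these characters come from a single square class $\delta$ in a field of degree $k/2$. It requires no determination of a Galois group, class group or unit group. The norm of $\delta$ then violates a congruence modulo $3$ or $5$.

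Reading square classes from point counts is an idea found in Katz \cite{Katz}, and it is used for elimination in \cite{BBF}. Reciprocity obstructions were combined with the modular method by Chen and Siksek \cite{CS}. The recent preprint \cite{AF} also eliminates Hilbert newforms by working directly with their Galois representations and quadratic residue symbols.

Section~\ref{sec:pre} studies the roots of $f$ and deduces the corollary from the theorem. Section~\ref{sec:frey} introduces the Frey curves, Section~\ref{sec:hilbert} the newforms, and Section~\ref{sec:elim} contains the elimination.

\section{Preliminaries}\label{sec:pre}
Throughout, $k=2m$ with $m$ even, and $S$ and $C$ are as in Theorem~\ref{thm:main}. Note that $2,3,5\notin S$.

\begin{proposition}\label{prop:congruences}
In a solution of \eqref{eq:main}, $x$ is odd, $3\nmid y$, and
\[
f(x,y)\equiv2\pmod3,\qquad f(x,y)\equiv\pm2\pmod5.
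\]
Moreover $n$ is odd, $z>1$ and $\gcd(z,30)=1$.
\end{proposition}
\begin{proof}
If $2\mid x$ then $f(x,y)\equiv2\pmod4$, and if $3\mid y$ then $f(x,y)\equiv3\pmod 9$. Both are impossible, and so $f(x,y)$ is odd. Exactly one of $x-y,x,x+y$ is divisible by $3$, and at most one by $5$. This gives the congruences. Since $C$ is a square modulo $3$ or modulo $5$, the number $z^n$ is not a square.
\end{proof}

\begin{lemma}\label{lem:exceptional}
An exceptional prime $q$ is larger than $5$. If $q\nmid k$, there is a $\zeta\in\Z_q$ with $\zeta^{k-1}=1$, $\zeta\ne1$ and
\[
2^k+(1+\zeta)^{k-1}\equiv0\pmod{q^2}.
\]
\end{lemma}
\begin{proof}
The congruences in the previous proof show that $f(1,Y)$ has no root in $\Z_2$, $\Z_3$ or $\Z_5$. Let $s\in\Z_q$ be a root that is multiple modulo $q\nmid k$. Then $(1+s)^{k-1}\equiv(1-s)^{k-1}\pmod q$. Hence $s$ is congruent modulo $q$ to $s_0=(1-\zeta)/(1+\zeta)$ for some $\zeta\in\Z_q$ with $\zeta^{k-1}=1$. The derivative of $f(1,Y)$ vanishes at $s_0$, so $q^2$ divides $f(1,s_0)=1+2^k(1+\zeta)^{1-k}$. Since $q\neq3$, we have $\zeta\ne1$.
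\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main} it suffices to show that every exceptional prime $q$ is $\equiv1\pmod3$. Note that the order of $\zeta$ in Lemma~\ref{lem:exceptional} divides $q-1$.

Let $k=3^{2j+1}+1$. If $q\mid k$, then $-3$ is a square modulo $q$. Otherwise the order of $\zeta$ is a multiple of $3$. In both cases $q\equiv1\pmod3$.

For $k=8$ and $k=16$ we use that $q^2$ divides the norm of $2^k+(1+\zeta)^{k-1}$ from $\Q(\zeta+\zeta^{-1})$. For $k=8$ this norm is
\[
2^{24}-57\cdot2^{16}-289\cdot2^8+1=12\,967\,681,
\]
which is squarefree. If $k=16$ and $q\equiv2\pmod3$, then $\zeta$ has order $5$ and $q\equiv11\pmod{30}$. The norm is $2^{32}-1364\cdot2^{16}-1=4\,205\,576\,191$, and trial division shows that it is not divisible by the square of such a prime.
\end{proof}

We factor
\[
f(x,y)=2\prod_{i=1}^m\beta_i,\qquad \beta_i=y^2-\gamma_ix^2.
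\]
The $\gamma_i$ are integral away from $2$ and have product $3/2$. Their inverses are the roots of $3X^m+2\binom k2X^{m-1}+\dots+2$, which is Eisenstein at $2$. The function $f(\cos\theta,\sqrt{-1}\sin\theta)=2\cos k\theta+\cos^k\theta$ alternates in sign at the points $\theta=j\pi/k$, $0\le j\le m$. So every $\gamma_i$ has the form $-\tan^2\theta$ and is negative. Thus the fields
\[
K=\Q(\gamma_1),\qquad K_{ij}=\Q(\gamma_i,\gamma_j),\qquad L=\Q(\gamma_1,\dots,\gamma_m)
\]
are totally real, and $G_\Q$ permutes the indices transitively. We write $N$ for the norm of $K/\Q$.

Let $v$ be the valuation on $\overline{\Q}_2$ with $v(2)=1$. Let $\Omega$ be the maximal tamely ramified extension of a finite extension of $\Q_2$. We call an element of $v(\Omega^*)$ \emph{odd} if it is not in $2v(\Omega^*)$; on the base field this is the usual parity. All elements of $\Omega$ are cubes, and all units $\equiv1\pmod4$ are squares. Expanding $(1+w)^2$ shows that
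\begin{equation}\label{eq:nonsquare}
1+\xi\notin\Omega^{*2}\quad\text{if $v(\xi)$ is odd and $0<v(\xi)<2$.}
\end{equation}
Fix an embedding $L\subset\overline{\Q}_2$ and write $m=2^am_0$ with $m_0$ odd.

\begin{lemma}\label{lem:2adic}
\begin{enumerate}
\item There is a $G_{\Q_2}$-equivariant numbering $\pi_1,\dots,\pi_m$ of the roots of $X^m+2$ with $\Q_2(\gamma_i)=\Q_2(\pi_i)$ and $\gamma_i\equiv1+\pi_i^{-1}\pmod4$.
\item In the maximal tame extension $\Omega$ of $\Q_2(\pi_1)$ we have $-1\in(1+\xi)\Omega^{*2}$ for some $\xi$ of odd valuation $2-2^{-a}$. In particular $\sqrt{-1}\notin\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $s^2=\gamma_1$, so that $v(s)=-1/k$, and put $R=\bigl(\frac{s+1}{s-1}\bigr)^m$. The equation $f(1,s)=0$ reads $(\gamma_1-1)^m(R+R^{-1})=-1$. We have $v(R-1)=v(2m)+1/k$. Hence the element $(R+R^{-1})/2-1=(R-1)^2/(2R)$ of $\Q_2(\gamma_1)$ has valuation $v(2m^2)+1/m$. Taking logarithms, $(R+R^{-1})/2=(1+\epsilon)^{-m}$ for some $\epsilon\in\Q_2(\gamma_1)$ with $v(\epsilon)=v(2m)+1/m$. Now take $\pi_1=(1+\epsilon)/(\gamma_1-1)$ and its conjugates.

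(2) For $w=\sum_{j=1}^a\pi_1^{-m/2^j}$ we have $(1+2w)^2\equiv-1+4\pi_1^{-m_0}\pmod4$. So we can take $\xi=-4\pi_1^{-m_0}$.
\end{proof}

\begin{lemma}\label{lem:independent}
If $m\ge4$, any four of the $\gamma_i$ are independent in $L^*/L^{*2}$.
\end{lemma}
\begin{proof}
The sets $I$ for which $\prod_{i\in I}\gamma_i$ is a square in $L$ form a Galois-stable subspace $W\subset\F_2^m$. They have even size, because the $\gamma_i$ are negative.

Suppose that $m_0=1$ and $W\ne0$. The decomposition group at $2$ is a transitive $2$-group, so $W$ contains its only non-zero fixed vector. Then $3/2$ is a square in $L$, and so $\sqrt{-3}\in L\Q_2$. Let $Z$ be the field generated over $\Q_2$ by all roots of unity of $2$-power order. It does not contain $\sqrt{-3}$, so $Z(\sqrt{-3})$ is the unique quadratic subextension of the cyclic extension $Z(\pi_1)/Z$. It therefore contains $\pi_1^{m/4}$, whose square lies in $Z$. Thus $\Q_2(\sqrt[4]{-2})$ is Galois over $\Q_2$ and contains $\sqrt{-1}$. This contradicts Lemma~\ref{lem:2adic}(2).

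Now let $m_0>1$. Let $U$ be the maximal unramified extension of $\Q_2$, let $U_0=U(\varpi)$ with $\varpi^{m_0}=-2$, and let $U_1$ be the splitting field of $X^{2^a}+2$ over $U$. Then $LU=U_0U_1$ has Galois group $\langle\tau\rangle\times P$ over $U$, where $\tau$ has order $m_0$ and $P$ is the $2$-group fixing $U_0$. If $\tau$ acts trivially on $W$, each $I\in W$ has size divisible by $2m_0\ge6$ and we are done.

Otherwise $(1+\tau)W$ contains a non-empty $P$-stable set $I$. It consists of the $i$ with $\pi_i^{2^a}/\varpi\in J$, for some set $J$ of $m_0$-th roots of unity. It meets each $\tau$-orbit in $|J|$ elements, so $|J|$ is even and $0<|J|<m_0$. The element $\theta=\prod_{i\in I}\gamma_i$ of $U_0$ is a square in $U_0U_1$, so it lies in $U^*U_0^{*2}$. Its norm to $U$ is the square $(3/2)^{|J|}$, and $m_0$ is odd, so $\theta$ is a square in $U_0$. The same holds for $\prod_{i\in I}\pi_i=\prod_{\zeta\in J}(-\zeta\varpi)$.

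By Lemma~\ref{lem:2adic}(1) the product of these two squares is congruent to $\prod_{\zeta\in J}(1-\zeta\varpi)$ modulo $2$. This polynomial in $\varpi$ is non-constant, separable and of degree less than $m_0$. So it is not a square in $\mathcal O_{U_0}/2=\overline{\F}_2[\varpi]/(\varpi^{m_0})$, a contradiction.
\end{proof}

\section{The Frey curves}\label{sec:frey}
If $B+B^*=A^2$ and $BB^*\neq0$, the curve
\begin{equation}\label{eq:curve}
E:Y^2=X^3+2AX^2+BX
\end{equation}
has $\Delta=64B^2B^*$ and $c_4=16(B+4B^*)$. It is $2$-isogenous to $Y^2=X^3-4AX^2+4B^*X$. We need to know what its Galois representations say about $B$ and $B^*$. For a non-zero element $\theta$ of a field $F$, let $[\theta]:G_F\to\F_2$ be the character of $F(\sqrt\theta)/F$. Products of such characters are taken pointwise in $\F_2$.

\begin{lemma}\label{lem:mod4}
If $E$ is defined over a number field $F$, then for all $\sigma\in G_F$
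\[
\tfrac12\det(1-\rho_{E,2}(\sigma))\equiv[B](\sigma)\,[B^*](\sigma)\pmod2.
\]
\end{lemma}
\begin{proof}
By Chebotarev's theorem it suffices to show that, over a finite field of odd order, $4\mid\#E$ if and only if $B$ or $B^*$ is a square. If one is a square, then $E$ or the isogenous curve has full $2$-torsion. If neither is, then $(0,0)$ is the only point of order $2$, and it is not divisible by $2$.
\end{proof}

Now let $E$ be defined over a finite extension of $\Q_2$ with maximal tame extension $\Omega$. Let $\Omega_E$ be generated over $\Omega$ by the $X$-coordinates of the points of order $3$. Choose $r,s\in\Omega$ with $r^3=B$ and $s^3=B^*$, and a primitive cube root of unity $\omega$.

\begin{lemma}\label{lem:wild}
We have $\Omega_E=\Omega(\sqrt{r+s},\sqrt{r+\omega s},\sqrt{r+\omega^2s})$. For any odd prime $l$, the Galois module $E[l]$ determines whether $B$ and $B^*$ both have odd valuation.
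\end{lemma}
\begin{proof}
Solving the $3$-division polynomial by its resolvent cubic gives its four roots in the form $\frac13(-2A\pm\sqrt{\theta_0}\pm\sqrt{\theta_1}\pm\sqrt{\theta_2})$, where
\[
\theta_i=\tfrac1{16}(c_4-12\omega^i\Delta^{1/3})=(r+\omega^is)(r-2\omega^is)^2 .
\]
Since $\prod_i(r+\omega^is)=A^2$, the first claim follows, even if one of the factors $r-2\omega^is$ vanishes.

If $v(r)\ne v(s)$, the three numbers $r+\omega^is$ have valuation $\min(v(r),v(s))$, which must be even. If $v(r)=v(s)$, two of them have valuation $v(r)$, and the third is zero or has even valuation. So $B$ and $B^*$ both have odd valuation exactly when $\Omega_E$ contains the square root of an element of $\Omega$ of odd valuation.

Finally, $G_\Omega$ is a pro-$2$ group. It acts on $T_lE$ through a finite group, with a character independent of $l$, and this group acts faithfully on $E[l]$. So $\Omega_E$ is the fixed field of the elements acting as $\pm1$ on $E[l]$.
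\end{proof}

To a solution of \eqref{eq:main} and indices $i\neq j$ we attach two curves over $K_{ij}$ of the form \eqref{eq:curve}, with $(A,B,B^*)$ given by
\begin{align*}
E_{ij}&:\quad\bigl((\gamma_j-\gamma_i)x,\ (\gamma_j-\gamma_i)\beta_i,\ (\gamma_i-\gamma_j)\beta_j\bigr),\\
E'_{ij}&:\quad\bigl((\gamma_j-\gamma_i)y,\ (\gamma_j-\gamma_i)\gamma_j\beta_i,\ (\gamma_i-\gamma_j)\gamma_i\beta_j\bigr).
\end{align*}
For $k=4$ these are the curves of \cite{vL}, up to twists and conjugation. Their $j$-invariants are non-constant functions of $y/x$.

Let $T$ consist of $S$ and the primes dividing $30$ or the discriminant of $f$. At a prime of $L$ outside $T$ at most one $\beta_i$ is not a unit, and its valuation is that of $z^n$. So outside $T$ the Frey curves are semistable, and their minimal discriminants have valuations divisible by $n$.

Number the roots so that $\pi_2=-\pi_1$. Our $2$-adic embedding then gives a prime $\fp$ of $K_{12}$ with completion $\Q_2(\pi_1)$. Since $x$ is odd, Lemma~\ref{lem:2adic} gives
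\begin{equation}\label{eq:valuations}
v(\gamma_2-\gamma_1)=1-1/m,\qquad v(\gamma_i)=v(\beta_i)=-1/m.
\end{equation}

\begin{lemma}\label{lem:quaternion}
Let $m\ge4$. For $E'_{12}$ both $B$ and $B^*$ have odd valuation at $\fp$, and the inertia group at $\fp$ has non-abelian image on $E'_{12}[l]$ for every odd prime $l$.
\end{lemma}
\begin{proof}
By \eqref{eq:valuations} we have $v(B)=v(B^*)=(m-3)/m$. We can take $s=-r(1-\epsilon)$ with $v(\epsilon)=v(A^2/B)=1+1/m+2v(y)$. The numbers $r+\omega s$ and $r+\omega^2s$ have odd valuation, and their product is $r^2(3-3\epsilon+\epsilon^2)$. As $-3\in\Omega^{*2}$, this product is a square times $(1+\xi)(1-\epsilon+\epsilon^2/3)$, with $\xi$ as in Lemma~\ref{lem:2adic}(2). Either $v(\epsilon)=1+1/m<v(\xi)$ or $v(\epsilon)>2$, so it is not a square by \eqref{eq:nonsquare}. Thus $\Omega_E/\Omega$ is biquadratic. The image of $G_\Omega$ in $\mathrm{SL}_2(\F_3)$ is then a non-cyclic $2$-group, hence the quaternion group. The image on $E'_{12}[l]$ is isomorphic to it.
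\end{proof}

\section{Hilbert modular forms}\label{sec:hilbert}
Assume from now on that Theorem~\ref{thm:main} is false. Since $z>1$, infinitely many pairs $(x,y)$ occur. We replace $n$ by a prime factor $l$, which is odd, and move all primes of $S$ from $z$ into $C$. Then $z$ has no exceptional prime factor.

For fixed $l$ there are finitely many possibilities $C_0$ for $C$ modulo $l$-th powers. By \cite[Theorem~1]{DG}, a separable binary form of degree at least $4$, such as $C_0^{l-1}f$, takes $l$-th power values at only finitely many coprime pairs. So there is a sequence of solutions with distinct ratios $y/x$ and with $l\to\infty$. The phrase ``for large $l$'' will refer to this sequence.

\subsection{Level lowering}
We use the following results over a totally real field $F$. Newforms are cuspidal Hilbert newforms of parallel weight $2$.
\begin{itemize}
\item[(M1)] Only finitely many $j$-invariants belong to non-modular elliptic curves over $F$ \cite[Theorem~5]{FLS}.
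\item[(M2)] Let $l$ be large in terms of $F$. Let $E/F$ be modular, and semistable with $l\mid v_\fq(\Delta_{\min})$ at every $\fq\mid l$. Then $E[l]$ is irreducible and arises from a newform modulo a prime $\lambda\mid l$. Its level is the conductor of $E$ with the multiplicative primes $\fq$ satisfying $l\mid v_\fq(\Delta_{\min})$ removed. This is \cite[Theorems~6 and~7]{FS}, the former applied to the Galois closure of $F$.
\item[(M3)] A newform with trivial character and rational eigenvalues, which is in the discrete series at some finite prime, has the $L$-function of an elliptic curve over $F$ (Blasius and Hida; see \cite[Theorem~8]{FS}).
\item[(M4)] The $\lambda$-adic representations of a newform are compatible with the local Langlands correspondence at all primes of residue characteristic different from that of $\lambda$ \cite{Carayol,Taylor}.
\end{itemize}

Let $E$ be one of the curves $E_{ij},E'_{ij}$, and put $G_{ij}=G_{K_{ij}}$. For large $l$, (M1) and (M2) show that $E[l]$ arises from a newform $\ff$ whose level is supported above $T$, with bounded exponents. After passing to a subsequence we may assume, for each of the finitely many choices of $E$, that $\ff$ does not depend on the solution.

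\begin{lemma}\label{lem:traces}
The form $\ff$ has rational eigenvalues and trivial character. Let $\rho$ be its $2$-adic representation. Let $\sigma\in G_{ij}$ lie in a decomposition group of odd residue characteristic $q$, and suppose that it induces a non-negative integral power of Frobenius. Then $\rho(\sigma)$ and $\rho_{E,2}(\sigma)$ have the same characteristic polynomial for large $l$.
\end{lemma}
\begin{proof}
The characteristic polynomial of $\sigma$ on $T_pE$ is independent of $p\ne q$. Its coefficients are integers bounded in terms of $\sigma$. By (M4) the characteristic polynomial of $\sigma$ for $\ff$ is independent of $\lambda\nmid q$. The two are congruent modulo a prime above $l$, so they are equal for large $l$. Applying this to Frobenius elements gives the first claim.
\end{proof}

\begin{lemma}\label{lem:units}
Let $q\notin S$ be an odd prime. For large $l$ all $\beta_i$ are units above $q$.
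\end{lemma}
\begin{proof}
Otherwise $q\mid z$ for infinitely many solutions. For these $q\nmid x$, and along a subsequence $y/x$ converges to a root of $f(1,Y)$ in $\Z_q$. As $q$ is not exceptional, this root is simple modulo $q$. So at a fixed prime of $L$ above $q$ exactly one $\beta_i$ is not a unit, and $\gamma_j-\gamma_i$ is a unit for $j\neq i$. At the prime $\fq$ below it, $E_{ij}$ has multiplicative reduction with $l\mid v_\fq(\Delta_{\min})$. Hence $\fq$ does not divide the level of the corresponding $\ff$, and $a_\fq(\ff)\equiv\pm(\#\F_\fq+1)$ modulo a prime above $l$. For large $l$ this is an equality, contradicting the bound $|a_\fq(\ff)|<\#\F_\fq+1$ for cusp forms.
\end{proof}

\subsection{The characters of a newform}
The representation $\rho$ has traces in $\Q_2$, and complex conjugation has eigenvalues $1$ and $-1$, so $\rho$ is defined over $\Q_2$. Its traces are even by Lemmas~\ref{lem:mod4} and~\ref{lem:traces}. So its reduction contains no element of order $3$, and we can fix a basis in which
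\[
\rho=\begin{pmatrix}1+2\alpha&b\\2b^*&1+2\alpha^*\end{pmatrix}
\]
with $\Z_2$-valued functions $\alpha,\alpha^*,b,b^*$. Modulo $2$, the functions $b$ and $b^*$ are homomorphisms $G_{ij}\to\F_2$. We call them \emph{the characters of $\rho$}. We have
\[
\phi:=\tfrac12\det(1-\rho)\bmod2\ =\ bb^*.
\]
A non-zero product of two characters determines the unordered pair, since they are the only characters equal to $1$ on its whole support. We also note that
\begin{equation}\label{eq:mod8}
\det\rho(\sigma)\equiv3\ (\mathrm{mod}\ 4),\quad \det(1-\rho(\sigma))\equiv4\ (\mathrm{mod}\ 8)\quad\Longrightarrow\quad b(\sigma)\ne b^*(\sigma)\text{ in }\F_2.
\end{equation}
Indeed, $\det(1-\rho)=4\alpha\alpha^*-2bb^*$, and if $b(\sigma)$ and $b^*(\sigma)$ are both even, then the first congruence makes $\alpha(\sigma)\alpha^*(\sigma)$ even.

We write $\rho_{ij},\phi_{ij}$ for the objects belonging to $E_{ij}$, and $\rho'_{ij},\phi'_{ij}$ for those belonging to $E'_{ij}$. Put $g_i=[\gamma_i]$ and $d_{ij}=[\gamma_j-\gamma_i]$, so that $d_{ij}+d_{ji}=[-1]$.

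\begin{proposition}\label{prop:pointwise}
For each $\sigma\in G_\Q$ there are $t_i\in\F_2$, one for each index $i$ fixed by $\sigma$, such that for all distinct fixed indices $i,j$ we have at $\sigma$
\begin{equation}\label{eq:pointwise}
\phi_{ij}=(d_{ij}+t_i)(d_{ji}+t_j),\qquad \phi'_{ij}=(d_{ij}+g_j+t_i)(d_{ji}+g_i+t_j).
\end{equation}
The families $\phi_{ij}$ and $\phi'_{ij}$ are symmetric in $i,j$ and equivariant under conjugation by $G_\Q$.
\end{proposition}
\begin{proof}
All the functions involved factor through one finite Galois extension of $\Q$. By Chebotarev's theorem we may assume that $\sigma$ is a Frobenius element at an odd prime. By Lemmas~\ref{lem:mod4} and~\ref{lem:traces} we can then take $t_i=[\beta_i](\sigma)$ for any one solution with large $l$. This description also gives the symmetry and the equivariance.
\end{proof}

The solution used here depends on $\sigma$, so $t_i$ is not yet known to be a character.

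\begin{lemma}\label{lem:parity}
Let $[B_0]$ and $[B_0^*]$ be the characters of the representation $\rho$ belonging to $E$.
\begin{enumerate}
\item Let $\fq$ be an odd prime at which $B$ and $B^*$ have the same fixed valuation $\nu$ for large $l$. Then $v_\fq(B_0)\equiv v_\fq(B_0^*)\equiv\nu\pmod2$.
\item Suppose that $\phi\ne0$, and that the decomposition group at some fixed prime has non-abelian image on $E[l]$ for large $l$. Then at each prime above $2$, the elements $B_0,B_0^*$ both have odd valuation if and only if $B,B^*$ do.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\nu$ is odd, Lemmas~\ref{lem:mod4} and~\ref{lem:traces} give $\phi=1$ at an inertia element that moves the square root of a uniformizer. So both characters are ramified.

If $\nu$ is even, a fixed quadratic twist of $E$ has good reduction at $\fq$. By Lemma~\ref{lem:traces}, the same twist of $\rho$ has unipotent inertia, and its Frobenius trace satisfies the Hasse bound. Non-trivial unipotent inertia would force this trace to be $\pm(\#\F_\fq+1)$. So inertia acts in $\rho$ by scalars, and both characters are unramified.

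(2) By (M4), $\ff$ is not a principal series at the given prime. By (M3) it comes from an elliptic curve $E_0$, and $E_0[l]\cong E[l]$. The traces of $\rho$ are even, so $E_0$ has a rational point of order $2$ and a model \eqref{eq:curve}. By Lemma~\ref{lem:mod4} and $\phi\neq0$, the two square classes of this model are those of $B_0$ and $B_0^*$. Now apply Lemma~\ref{lem:wild}.
\end{proof}

\section{Newform elimination}\label{sec:elim}
We shall construct $\delta\in K^*$ with two properties:
\begin{itemize}
\item[(A)] $N\delta\in2C_0\Q^{*2}$, where $C_0$ is a product of primes in $S$;
\item[(B)] for both $q=3$ and $q=5$, some Frobenius element at $q$ fixes $\sqrt{N\delta}$.
\end{itemize}
By the hypothesis on $S$, the number $2C_0$ is a non-residue modulo $3$ or modulo $5$. So (A) and (B) contradict each other, and this proves Theorem~\ref{thm:main}.

\subsection{Case $k=4$}
Here $K=L=\Q(\sqrt{30})$, and we may take $\gamma_2-\gamma_1=\sqrt{30}$. The primes $2,3,5$ ramify. Let $b=[B_0]$ and $b^*=[B_0^*]$ be the characters of $\rho_{12}$, and let $c,c^*$ be those of $\rho'_{12}$. By Lemma~\ref{lem:parity}(1), all four are ramified at $5$. At $3$, the characters $b,b^*$ are ramified and $c,c^*$ are not.

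At the prime above $3$, inertia acts on $E_{12}[l]$ through a cyclic group of order $4$, on which Frobenius acts by cubing. So Lemma~\ref{lem:parity}(2) applies. By \eqref{eq:valuations}, $B_0$ and $B_0^*$ do not both have odd valuation at $2$.

The non-trivial automorphism of $K$ preserves $\phi_{12}\neq0$, and hence the pair $\{b,b^*\}$. Suppose that it fixed both characters. Then $NB_0$ and $NB_0^*$ would be squares in $K$ of odd $5$-adic valuation, so they would lie in $30\Q^{*2}$. This contradicts the previous paragraph. Hence we can take $B_0^*$ conjugate to $B_0$, and both have even valuation at $2$.

On the subgroup $g_1=g_2=0$ we have $bb^*=cc^*$ by \eqref{eq:pointwise}, and this function is non-zero on inertia at $5$. After interchanging $c$ and $c^*$ if necessary, $b+c$ and $b^*+c^*$ lie in the span of $g_1,g_2$. Both take the value $1$ at an inertia element at $3$ with $g_1=g_2=1$. So they also take the value $1$ at a complex conjugation. There $bb^*=cc^*=0$, and therefore $b\ne b^*$. This means that $NB_0<0$.

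Put $\delta=B_0/\sqrt{30}$. It has positive norm and odd valuation at $2$. By Lemmas~\ref{lem:units} and~\ref{lem:parity}(1) it has even valuation at all odd primes outside $S$. This is (A). Since $3$ and $5$ ramify and $\delta$ has even valuation there, $N\delta$ is a square in $\Q_3$ and in $\Q_5$. This is (B).

\subsection{A global square class}
From now on $m\ge4$.

\begin{proposition}\label{prop:glue}
There is a $\delta\in K^*$ of positive norm, with conjugates $\delta_i\in\Q(\gamma_i)$, such that for all $i\ne j$:
\begin{itemize}
\item the characters of $\rho_{ij}$ are $d_{ij}+[\delta_i]$ and $d_{ji}+[\delta_j]$;
\item the characters of $\rho'_{ij}$ are $d_{ij}+g_j+[\delta_i]$ and $d_{ji}+g_i+[\delta_j]$;
\item the functions $\phi_{ij}$ and $\phi'_{ij}$ are non-zero.
\end{itemize}
\end{proposition}
\begin{proof}
Let $V$ be a finite elementary abelian $2$-group quotient of $G_L$, stable under $G_\Q$, through which all our characters factor. Functions $V\to\F_2$ are polynomials, of degree at most one in each coordinate. We repeatedly use the following fact, which is clear on extending the $\lambda_i$ to a coordinate system.
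\begin{quote}
$(*)$ Let $\lambda_1,\dots,\lambda_r$ be affine functions with independent linear parts on an affine space over $\F_2$. A function of degree $\le2$ that vanishes wherever $\lambda_1\cdots\lambda_r$ does is $\lambda_1\cdots\lambda_r$ times a function of degree $\le2-r$. If $r\geq3$, it is zero.
\end{quote}
By Lemma~\ref{lem:independent}, any four of the linear forms $g_i$ on $V$ are independent. Define
\[
\psi_{ij}=\phi_{ij}+\phi'_{ij}+g_id_{ij}+g_jd_{ji}+g_ig_j
\]
on $G_{ij}$. On $V$ it has degree at most $2$. Adding the two equations in \eqref{eq:pointwise} gives
\begin{equation}\label{eq:psi}
\psi_{ij}=g_it_i+g_jt_j.
\end{equation}
Fix a choice of the $t_i$ at each point of $V$.

\emph{Step 1: there is a unique family of linear forms $h_i$ on $V$ with $\psi_{ij}=g_ih_i+g_jh_j$.}
Use coordinates that include $g_1,g_2,g_3$, and let $\xi$ be the sum of the monomials of degree $\ge3$ in $g_1t_1$. By \eqref{eq:psi}, every $g_it_i+\xi$ has degree $\le2$. So the monomials of $\xi$ also occur in $g_2t_2$ and $g_3t_3$, and are divisible by $g_1g_2g_3$. It follows that $g_it_i+\xi$ vanishes on the hyperplane $g_i=0$. This is immediate for $i\le3$, and follows from $(*)$ for $i>3$. Hence $g_it_i+\xi=g_ih_i$ with $h_i$ affine. Since $g_i^2=g_i$, we can take $h_i$ linear.

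For the difference of two such families, $g_ih_i$ is independent of $i$, hence zero by $(*)$. This forces $h_i=0$. By uniqueness, the family $h_i$ is $G_\Q$-equivariant.

Put $p_{ij}=d_{ij}+h_i$ and $e_i=t_i+h_i$. Then
\begin{equation}\label{eq:error}
g_ie_i=g_je_j,\qquad D_{ij}:=\phi_{ij}+p_{ij}p_{ji}=p_{ij}e_j+p_{ji}e_i+e_ie_j .
\end{equation}

\emph{Step 2: complex conjugations.}
Let $\iota_w\in G_L$ be a complex conjugation at an embedding $w:L\to\R$. At $\iota_w$ we have $g_i=1$, $d_{ij}+d_{ji}=1$ and $\phi_{ij}=\phi'_{ij}=0$, so $\psi_{ij}=0$. Thus $h_i(\iota_w)$ is independent of $i$. By equivariance it is also independent of $w$. In particular $p_{ij}+p_{ji}=1$ and $D_{ij}=0$ at $\iota_w$.

At a product $\iota_w\iota_{w'}$ all $g_i$ and $h_i$ vanish, and $p_{ij}=p_{ji}$. This common value is $1$ exactly when $w$ and $w'$ order $\gamma_i,\gamma_j$ differently. By transitivity we can choose $w$ and $w'$ making $\gamma_i$ the smallest and the largest root. This gives $\mu_i\in G_L$ at which all $g_j$ vanish and $p_{ij}=p_{ji}=1$ for all $j\ne i$. In particular $g_i,g_j,p_{ij}$ are independent.

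Suppose that $w\gamma_i<w\gamma_j<w\gamma_r$ for some $w$. Choose $w'$ making $\gamma_j$ the smallest root, and then the largest. The resulting products show that we can prescribe arbitrarily the values of
\begin{equation}\label{eq:prescribe}
g_i,\quad g_j,\quad g_r,\quad\text{one of }p_{ij},p_{ji},\quad\text{and one of }p_{rj},p_{jr}.
\end{equation}

\emph{Step 3: $D_{ij}=0$.}
Let $r,s$ be two further indices. By \eqref{eq:error}, on the affine space $g_i=g_j=1$ the function $D_{ij}$ vanishes wherever $g_rg_s=0$. It also vanishes at $\iota_w$, so by $(*)$ it vanishes on this whole space.

Where $g_i=1$ and $g_j=0$, we have $e_i=0$ and $D_{ij}=p_{ij}e_j$. By $(*)$ there is a constant $\kappa_{ij}$ such that $D_{ij}=\kappa_{ij}p_{ij}(1+g_j)$ on the hyperplane $g_i=1$. Consequently
\begin{equation}\label{eq:kappa}
e_j=\kappa_{ij}\quad\text{wherever }(g_i,g_j,p_{ij})=(1,0,1).
\end{equation}
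Moreover
\begin{equation}\label{eq:D}
D_{ij}=\kappa_{ij}p_{ij}(1+g_j)+\kappa_{ji}p_{ji}(1+g_i)
\end{equation}
holds where $g_i=1$, where $g_j=1$, and at $0$. By $(*)$ it holds everywhere.

Take $i,j,r$ as in \eqref{eq:prescribe}. Prescribing $(g_i,g_j,g_r)=(1,0,1)$ and $p_{ij}=p_{rj}=1$ gives $\kappa_{ij}=\kappa_{rj}$ by \eqref{eq:kappa}. For each $j$ there is a $w$ making $\gamma_j$ neither smallest nor largest, so $\kappa_{ij}$ does not depend on $i$. By equivariance it is a constant $\kappa$.

Now prescribe $(g_i,g_j,g_r)=(0,1,0)$ and $p_{ji}=p_{jr}=1$. Then $e_i=e_r=\kappa$, so \eqref{eq:error} gives $D_{ir}=\kappa(p_{ir}+p_{ri}+1)$. On the other hand, \eqref{eq:D} gives $D_{ir}=\kappa(p_{ir}+p_{ri})$. Hence $\kappa=0$.

\emph{Step 4: descent to $K$.}
On $G_L$ we now have $\phi_{ij}=p_{ij}p_{ji}$, and by Step~1 also $\phi'_{ij}=(p_{ij}+g_j)(p_{ji}+g_i)$. Both products equal $1$ at $\mu_i$, and their two factors differ at $\iota_w$. So the characters of $\rho_{ij}$ can be labelled $b_{ij},b_{ji}$ in a unique way such that $b_{ij}$ restricts to $p_{ij}$. Likewise the characters of $\rho'_{ij}$ are $b'_{ij},b'_{ji}$, where $b'_{ij}$ restricts to $p_{ij}+g_j$. These labellings are equivariant.

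On a given coset of $G_L$ in $G_{ij}$ we have
\[
b'_{ij}=b_{ij}+g_j+u,\qquad b'_{ji}=b_{ji}+g_i+u'
\]
with constants $u,u'$. Choose $\sigma$ in the coset with $g_i=g_j=0$. At both $\sigma$ and $\sigma\mu_i$ we have $\phi_{ij}=\phi'_{ij}$ by \eqref{eq:pointwise}, that is, $u'b_{ij}+ub_{ji}+uu'=0$. This forces $u=u'$.

If $u=1$, then $b_{ij}\neq b_{ji}$ at $\sigma$. So at one of $\sigma\iota_w$ and $\sigma\iota_w\mu_i$ we have $b_{ij}=b_{ji}=g_i=g_j=1$. There $\phi_{ij}=\phi'_{ij}=1$, which contradicts \eqref{eq:pointwise}. Hence $u=u'=0$.

Put $\eta_{ij}=b_{ij}+d_{ij}$. We have shown that $\psi_{ij}=g_i\eta_{ij}+g_j\eta_{ji}$ on $G_{ij}$. For distinct $i,j,r$, the character $\eta_{ij}+\eta_{ir}$ of $G_{ij}\cap G_{ir}$ is trivial on $G_L$. Every coset of $G_L$ in this group contains an element with $(g_i,g_j,g_r)=(1,0,0)$, and there $\eta_{ij}=t_i=\eta_{ir}$ by \eqref{eq:psi}. So $\eta_{ij}=\eta_{ir}$ on $G_{ij}\cap G_{ir}$.

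Let $\eta_i$ be the sum of the corestrictions of the $\eta_{ij}$ to $G_{\Q(\gamma_i)}$, where $j$ runs over representatives of the orbits of this group on the indices other than $i$. By the double coset formula, $\eta_i$ restricts to $(m-1)\eta_{ij}=\eta_{ij}$ on each $G_{ij}$. By equivariance, $\eta_i=[\delta_i]$ for the conjugates of a single $\delta\in K^*$. By Step~2 these conjugates all have the same sign. As $m$ is even, $N\delta>0$.
\end{proof}

\begin{proposition}
The element $\delta$ satisfies \textup{(A)}.
\end{proposition}
\begin{proof}
Let $q\notin S$ be odd. By Lemmas~\ref{lem:units} and~\ref{lem:parity}(1) applied to $E_{1j}$, the element $\delta=\delta_1$ has even valuation at all primes above $q$ in every $K_{1j}$. Since $m-1$ is odd, each prime of $K$ has an extension of odd local degree to some $K_{1j}$. So $\delta$ has even valuation at all primes of $K$ above $q$.

By Lemmas~\ref{lem:quaternion} and~\ref{lem:parity}(2) applied to $E'_{12}$, the element $(\gamma_2-\gamma_1)\gamma_2\delta$ has odd valuation at $\fp$. By \eqref{eq:valuations}, so does $\delta$. As $2$ is totally ramified in $K$, the $2$-adic valuation of $N\delta$ is odd.
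\end{proof}

\subsection{The primes $3$ and $5$}
It remains to prove (B). Let $q\in\{3,5\}$, embed $\overline{\Q}$ in $\overline{\Q}_q$, and let $\sigma\in G_{\Q_q}$ be a Frobenius element.

For $q=3$ we choose $\sigma$ with more care. Since $\prod\gamma_i=3/2$, the $\gamma_i$ of positive valuation are the roots of an Eisenstein polynomial over $\Q_3$. We may choose the embedding so that $\gamma_1$ is one of them. Then $\Q_3(\sqrt{\gamma_1})/\Q_3$ is totally ramified, and we choose $\sigma$ such that $\sigma\sqrt{\gamma_1}=-\sqrt{\gamma_1}$.

Take a solution with $l$ so large that Lemma~\ref{lem:traces} applies to the finitely many powers of $\sigma$ used below. Let $n_i$ be the length of the cycle of $\sigma$ through $i$, and now put
\[
e_i=[\delta_i\beta_i](\sigma^{n_i}).
\]
This depends only on the cycle. By Proposition~\ref{prop:congruences}, $\prod\beta_i=f(x,y)/2$ is a square in $\Q_q$. So $[N\delta](\sigma)$ is the sum of the $e_i$ over the cycles, and we must show that this sum vanishes.

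Let $\tau=\sigma^\nu$, where $\nu$ is an odd multiple of both $n_i$ and $n_j$. Let $P=[B](\tau)$ and $Q=[B^*](\tau)$, for the curve $E_{ij}$. We compute $\phi_{ij}(\tau)$ and $\psi_{ij}(\tau)$ once from our solution and once from Proposition~\ref{prop:glue}. This gives
\begin{equation}\label{eq:local}
(P+e_i)(Q+e_j)=PQ,\qquad g_i(\tau)e_i=g_j(\tau)e_j.
\end{equation}
If $n_i>1$ and $q^{n_i}\equiv1\pmod4$, take $j=\sigma(i)$ and $\nu=n_i$. Then $P=Q$ and $e_i=e_j$, so $e_i=0$. This disposes of all even cycles, and for $q=5$ of all cycles of length greater than $1$. Note that the number of odd cycles is even.

\emph{The case $q=5$.} Let $i$ be a fixed point of $\sigma$. The residue of $\gamma_i$ lies in $\F_5$, and it is not a square because $f$ has no non-trivial zero modulo $5$. So $g_i(\sigma)=1$. If there is an odd cycle of length greater than $1$, the second equation in \eqref{eq:local} gives $e_i=0$. Otherwise the number of fixed points is even, and the same equation shows that they all have the same $e_i$. In both cases the sum vanishes.

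\emph{The case $q=3$.} Call $i$ \emph{odd} if $n_i$ is odd. We must show that $\sum_{i\text{ odd}}(e_i+e_1)=0$. Let $\nu$ be the least common multiple of the odd $n_i$, and put $\tau=\sigma^\nu$ and $\F=\F_{3^\nu}$. Let $\chi:\F^*\to\F_2$ be the quadratic character. We have $\#\F\equiv3\pmod8$ and $\chi(-1)=1$. By \eqref{eq:mod8}, for odd $i\neq j$,
\begin{equation}\label{eq:equal}
P\ne Q\ \text{ and }\ \det(1-\rho_{E_{ij},2}(\tau))\equiv4\ (\mathrm{mod}\ 8)\quad\Longrightarrow\quad e_i=e_j.
\end{equation}

Suppose that $\gamma_i$ and $\gamma_j$ have the same residue, or that $3\mid x$. Then $B^*/B$ has residue $-1$, so $P\ne Q$. The fixed field of $\tau$ in $\overline{\Q}_3$ has value group $\Q$ and residue field $\F$. Over it, $E_{ij}$ has a model with good reduction of the form $Y^2=X^3+cX$, which has $\#\F+1$ points. So $e_i=e_j$ by \eqref{eq:equal}. This settles the case $3\mid x$, and we assume from now on that $x^2\equiv y^2\equiv1\pmod3$.

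The number of odd indices with a given residue in $\F$ has the same parity as the multiplicity of that residue among all the $\gamma_i$. By the last paragraph, it therefore suffices to prove $e_j=e_1$ for odd $j$ whose residue is non-zero and has odd multiplicity.

By the choice of $\sigma$ and \eqref{eq:local}, we have $e_1=g_j(\tau)e_j$. We are done if $g_j(\tau)=1$. Otherwise $e_1=0$, and $\gamma_j$ has residue $u^{-2}$, where $u\in\F$ is a root of odd multiplicity of $f(X,1)$. We must show that $e_j=0$.

Modulo $3$, the polynomial $f(X,1)$ is invariant under $X\mapsto X+1$ and has no root in $\F_3$. So the elements $u_r=u+r$, for $r\in\F_3$, are roots of the same odd multiplicity, and their squares are distinct. Choose odd indices $j_r$, one of them $j$, such that $\gamma_{j_r}$ has residue $u_r^{-2}$. The identities $u_r^2-1=u_{r+1}u_{r+2}$ and $u_r^2-u_{r+1}^2=u_{r+2}$ show that the pair $(j_r,j_{r+1})$ has
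\[
P=\chi(u_{r+1}),\qquad Q=1+\chi(u_r).
\]

Suppose first that the $\chi(u_r)$ are not all equal. After shifting $r$ we have $\chi(u_0)=0$ and $\chi(u_1)=1$. The pair $(j_0,j_1)$ has $P=Q=1$, so $e_{j_0}=e_{j_1}=0$ by \eqref{eq:local}. If $\chi(u_2)=1$, the pair $(j_1,j_2)$ has $(P,Q)=(1,0)$. If $\chi(u_2)=0$, the pair $(j_2,j_0)$ has $(P,Q)=(0,1)$. Either way \eqref{eq:local} gives $e_{j_2}=0$.

Suppose finally that the $\chi(u_r)$ are all equal. The curve $E_{1j}$ has good reduction, with $A=\pm u^{-2}$ and $B=u^{-2}$ in $\F$, and it has $(P,Q)=(0,1)$. The points of order $2$ on the isogenous curve have $X$-coordinates $0$, $2A(1+u)$ and $2A(1-u)$. Their cyclic differences are $2A(u+1)$, $2Au$ and $2A(u-1)$, which all have the same quadratic character. A point of order $2$ is divisible by $2$ only if one of these differences and the negative of another are both squares. This is impossible, because $\chi(-1)=1$. So the number of points is $\equiv4\pmod8$, and \eqref{eq:equal} gives $e_j=e_1=0$.

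This proves (B) and completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The condition on exceptional primes is used only in Lemma~\ref{lem:units}. If such a prime divides $z$, its valuation is shared among several $\beta_i$, and it need not disappear from the levels. We then lose control of the parity of its exponent in $N\delta$.
\end{remark}

\end{document}
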